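# A short proof that combinatorial homotopy categories are well generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rosický proved that the homotopy category of a pointed combinatorial model category is well generated. We give a short proof from one elementary lemma: cells attached to a $\lambda$-directed colimit can be attached to the diagram itself, without changing the indexing poset. The lemma yields both the compactness of the generators and the fact that they generate. The proof applies to every $\lambda$-combinatorial model category, pointed or not, and does not enlarge $\lambda$.

## 1. Introduction

Throughout, $\lambda$ is an infinite regular cardinal. A poset is *$\lambda$-directed* if every subset of cardinality $<\lambda$ has an upper bound. An object $A$ is *$\lambda$-presentable* if $\hom(A,-)$ preserves $\lambda$-directed colimits.

Let $\mathcal H$ be a category with coproducts and a terminal object. Consider classes $\mathcal S$ of objects such that every morphism $\varphi\colon S\to\coprod_{k\in T}X_k$ with $S\in\mathcal S$ has the following two properties.

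* **(C1)** $\varphi$ factors through a subcoproduct with fewer than $\lambda$ summands.
* **(C2)** $\varphi$ factors through $\coprod_k g_k$ for some morphisms $g_k\colon S_k\to X_k$ with $S_k\in\mathcal S$.

An object is *$\lambda$-compact* if it belongs to such a class. A set $\mathcal G$ of objects *weakly generates* $\mathcal H$ if $X$ is terminal whenever $\mathcal H(G,X)$ is a singleton for all $G\in\mathcal G$. The category is *well $\lambda$-generated* if it has a weakly generating set of $\lambda$-compact objects, and *well generated* if this holds for some $\lambda$.

These notions come from Neeman [N] and Krause [K]. We have stated them as in [CR]. When $\mathcal H$ has a zero object, they are exactly the definitions of [R].

**Theorem.** *Let $\mathcal K$ be a cofibrantly generated model category, with generating cofibrations $I$ and generating trivial cofibrations $J$. Suppose that the domains and codomains of the maps in $I$, and the domains of the maps in $J$, are $\lambda$-presentable. Then:*

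**(a)** *every $\lambda$-presentable cofibrant object is $\lambda$-compact in $\operatorname{Ho}\mathcal K$;*

**(b)** *the $I$-cell complexes with fewer than $\lambda$ cells weakly generate $\operatorname{Ho}\mathcal K$.*

*In particular, $\operatorname{Ho}\mathcal K$ is well $\lambda$-generated.*

A model category is *$\lambda$-combinatorial* if it is locally $\lambda$-presentable and cofibrantly generated by maps between $\lambda$-presentable objects. Such a category satisfies the hypothesis of the Theorem. A *combinatorial* model category is one that is $\lambda$-combinatorial for some $\lambda$.

**Corollary.** *The homotopy category of a $\lambda$-combinatorial model category is well $\lambda$-generated. Hence the homotopy category of every combinatorial model category, and in particular of every pointed or stable one, is well generated.*

### Previous results

Hovey proved that the homotopy category of a pointed cofibrantly generated model category has a set of weak generators [H, Theorem 7.3.1]. His proof uses function complexes and homotopy limits. He also proved compactness in the finitely generated case [H, §7.4]. Raptis obtained unpointed weak generators when the generating cofibrations have cofibrant domains [Ra, Theorem 1.2].

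Rosický [R, Theorem 4.9] proved that $\operatorname{Ho}\mathcal K$ is well $\lambda$-generated when $\mathcal K$ is pointed and *strongly* $\lambda$-combinatorial. "Strongly" adds the requirement that the (cofibration, trivial fibration) factorization functor preserve $\lambda$-presentable objects. Writing $\mathcal K_\lambda$ for the subcategory of $\lambda$-presentable objects, his argument has five ingredients:

1. Smith's theorem that the factorization functors preserve $\lambda$-filtered colimits.
2. The Makkai–Paré uniformization theorem, which makes a combinatorial model category strongly $\lambda$-combinatorial for some $\lambda$.
3. A proof that the restricted Yoneda functor $\mathcal K\to\mathbf{Set}^{(\operatorname{Ho}\mathcal K_\lambda)^{\mathrm{op}}}$ preserves $\lambda$-filtered colimits.
4. A proof that the induced functor $\operatorname{Ho}\mathcal K\to\operatorname{Ind}_\lambda\operatorname{Ho}\mathcal K_\lambda$ preserves coproducts.
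5. Hovey's theorem on weak generators.

Casacuberta and Rosický [CR, Theorems 3.1 and 3.9] removed pointedness, for suitable $\lambda$. They keep ingredients 1–4, and replace 5 by Dugger's presentation theorem [D] together with Raptis's theorem. Raptis and Rosický [RR, Proposition 4.3.1] give a direct argument for (C1) alone, again using accessible replacement functors.

In the stable case there is also an $\infty$-categorical route. The underlying $\infty$-category is presentable by [D] and [L, Proposition A.3.7.6], and one then compares $\infty$-categorical compactness with Neeman's. See [E] and [DM, Appendix A].

### What is new

The contribution is the proof. It uses none of ingredients 1–5, no presentation theorem, no $\infty$-categories and no theory of triangulated categories. It needs only the four textbook facts in §2 and one induction over cells. Weak generation is proved rather than quoted. As a by-product, the hypotheses "strongly", "pointed" and "locally presentable" are all removed, with the same cardinal $\lambda$.

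It is known that a cell complex is a $\lambda$-filtered colimit of small ones: see Simpson [S, Chapter 8] and Makkai–Rosický–Vokřínek [MRV, Theorem 4.11 and Corollary 5.1]. The successor step of our Lemma 1, which attaches a cell at every stage above a given one, is adapted from [MRV]. Their construction enlarges the indexing poset for each cell, uses Lurie's good colimits, and needs a second transfinite recursion to restore directedness.

We instead fix the poset in advance, which makes all of that unnecessary. It also lets the same lemma handle fibrant replacement while retaining the coproduct decomposition needed for (C2).

## 2. Conventions and standard facts

A *cell presentation* of a map $X\to Y$ is a chain $(X_\alpha)_{\alpha\le\gamma}$ with this map as its composite, such that:

* $X_\beta=\operatorname{colim}_{\alpha<\beta}X_\alpha$ at limit ordinals $\beta$;
* each $X_\alpha\to X_{\alpha+1}$ is the pushout of a map $i_\alpha\colon A_\alpha\to B_\alpha$ along an attaching map $A_\alpha\to X_\alpha$.

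We call $(i_\alpha)_{\alpha<\gamma}$ the family of *cells*, so cells are counted with multiplicity. If all cells lie in $I$, the map is a *relative $I$-cell complex*. If moreover $X$ is the initial object $\varnothing$, then $Y$ is an *$I$-cell complex*. An $I$-cell complex with fewer than $\lambda$ cells will be called a *small complex*. This includes $\varnothing$.

Write $[X,Y]$ for the set of morphisms in $\operatorname{Ho}\mathcal K$. We use the following facts.

* **(F1)** Relative $I$-cell complexes are cofibrations, and relative $J$-cell complexes are trivial cofibrations. Every object $X$ receives a trivial fibration from an $I$-cell complex, and admits a relative $J$-cell complex $X\to Y$ with $Y$ fibrant. This is the ordinary small object argument [H, §2.1]. We do not need functoriality.
* **(F2)** If $G$ is cofibrant and $Y$ is fibrant, then $[G,Y]$ is the set of right homotopy classes of maps $G\to Y$. Both projections from a path object of $Y$ are trivial fibrations [H, §1.2].
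* **(F3)** A coproduct of cofibrant objects is also their coproduct in $\operatorname{Ho}\mathcal K$. The terminal object $1$ of $\mathcal K$ is terminal in $\operatorname{Ho}\mathcal K$ [H, Example 1.3.11].
* **(F4)** The colimit of a diagram of $\lambda$-presentable objects with fewer than $\lambda$ arrows is $\lambda$-presentable [AR, Proposition 1.16].

By (F1) and (F4), small complexes are cofibrant and $\lambda$-presentable. They form a set up to isomorphism, since their presentations have length $<\lambda$ and there is only a set of choices at each step. Thus (a) and (b) imply the last sentence of the Theorem.

## 3. Attaching cells to a diagram

**Lemma 1.** *Let $P$ be a $\lambda$-directed poset and $D\colon P\to\mathcal K$ a diagram with colimit $X$. Let $f\colon X\to Y$ have a cell presentation with cells $i_\alpha\colon A_\alpha\to B_\alpha$ $(\alpha<\gamma)$, where each $A_\alpha$ is $\lambda$-presentable. Let $q_\alpha\in P$ be arbitrary.*

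*Then there are elements $p_\alpha\ge q_\alpha$ and a map of diagrams $D\to E$ with colimit $f$ such that, for each $r\in P$, the map $D(r)\to E(r)$ has a cell presentation whose cells are the $i_\alpha$ with $p_\alpha\le r$.*

*Proof.* For an object $A$ and $p\in P$, let $A[p]$ be the diagram that is constant at $A$ on $\{r: r\ge p\}$ and is $\varnothing$ elsewhere. A map of diagrams $A[p]\to F$ is the same as a map $A\to F(p)$. Taking $F$ constant shows that $\operatorname{colim}A[p]=A$.

Let $(X_\alpha)_{\alpha\le\gamma}$ be the given presentation. We construct a chain of diagrams $(D_\alpha)_{\alpha\le\gamma}$ which $\operatorname{colim}_P$ carries to this chain. Put $D_0=D$, and take colimits at limit ordinals.

Given $D_\alpha$, the attaching map $A_\alpha\to X_\alpha=\operatorname{colim}D_\alpha$ factors through some $D_\alpha(p_\alpha)$. As $P$ is directed, we may take $p_\alpha\ge q_\alpha$. Define $D_{\alpha+1}$ by the pushout

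$$
\begin{array}{ccc}
A_\alpha[p_\alpha]&\longrightarrow&D_\alpha\\
\downarrow&&\downarrow\\
B_\alpha[p_\alpha]&\longrightarrow&D_{\alpha+1}.
\end{array}
$$

Colimits commute with colimits, so at both successor and limit steps the new diagram has the required colimit.

Put $E=D_\gamma$. The map $D_\alpha(r)\to D_{\alpha+1}(r)$ is a pushout of $i_\alpha$ if $p_\alpha\le r$, and is an isomorphism otherwise. Omitting the steps of the second kind gives the required presentation of $D(r)\to E(r)$. ∎

**Lemma 2.** *Let $(X_k)_{k\in T}$ be a family of $I$-cell complexes. There are a $\lambda$-directed poset $P$ and diagrams $E_k\colon P\to\mathcal K$ of small complexes with $\operatorname{colim}E_k=X_k$ such that, for each $r\in P$, fewer than $\lambda$ of the objects $E_k(r)$ are non-initial.*

*Proof.* Let $C$ be the disjoint union of the sets indexing the cells of the $X_k$. Let $P$ be the poset of subsets of $C$ of cardinality $<\lambda$. It is $\lambda$-directed because $\lambda$ is regular.

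Apply Lemma 1 to each map $\varnothing\to X_k$, with $D$ constant at $\varnothing$ and with $q_c=\{c\}$ for each cell $c$. A cell $c$ of $X_k$ can occur in $E_k(r)$ only if $c\in r$. So the complexes $E_k(r)$, $k\in T$, have at most $|r|<\lambda$ cells in total. ∎

## 4. Proof of the Theorem

### (a) Compactness

We verify (C1) and (C2) for the class of $\lambda$-presentable cofibrant objects. Let $G$ be such an object, and let $\varphi\colon G\to X=\coprod_{k\in T}X_k$ be a morphism in $\operatorname{Ho}\mathcal K$. By (F1) and (F3), we may assume that the $X_k$ are $I$-cell complexes and that the coproduct is formed in $\mathcal K$.

Take $P$ and $E_k$ from Lemma 2, and put $D=\coprod_kE_k$. Then $\operatorname{colim}D=X$. Choose a relative $J$-cell complex $j\colon X\to Y$ with $Y$ fibrant. By Lemma 1, with any choice of the $q_\alpha$, the map $j$ is the colimit of relative $J$-cell complexes $j_r\colon D(r)\to E(r)$. We get commutative squares

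$$
\begin{array}{ccc}
\coprod_k E_k(r)&\xrightarrow{\ j_r\ }&E(r)\\
{\scriptstyle d_r}\downarrow\ \ &&\ \ \downarrow{\scriptstyle e_r}\\
\coprod_k X_k&\xrightarrow{\ j\ }&Y
\end{array}
$$

in which the horizontal maps are weak equivalences and the vertical maps are the colimit maps.

By (F2), $j\varphi$ is represented by a map $G\to Y=\operatorname{colim}E$. Since $G$ is $\lambda$-presentable, this map equals $e_r\psi$ for some $r$ and some $\psi\colon G\to E(r)$. Hence, in $\operatorname{Ho}\mathcal K$,

$$
\varphi=j^{-1}e_r\psi=d_r\,j_r^{-1}\psi .
$$

The map $d_r$ is the coproduct of the maps $E_k(r)\to X_k$, in $\mathcal K$ and, by (F3), in $\operatorname{Ho}\mathcal K$. Each $E_k(r)$ is a small complex, which gives (C2). Fewer than $\lambda$ of them are non-initial, which gives (C1). ∎

### (b) Weak generation

Suppose that $[G,X]$ is a singleton for every small complex $G$. By (F1), we may assume that $X$ is a fibrant $I$-cell complex. We show that every map $f\colon A\to X$ extends along every $i\colon A\to B$ in $I$. Then $X\to1$ is a trivial fibration, so $X$ is terminal in $\operatorname{Ho}\mathcal K$.

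By Lemma 2, $X$ is a $\lambda$-directed colimit of small complexes. So $f$ factors as $A\to G\xrightarrow{g}X$ with $G$ a small complex. The pushout $G'=G\sqcup_AB$ is again a small complex, and $i'\colon G\to G'$ is a cofibration. It suffices to extend $g$ along $i'$.

Since $[G',X]$ is nonempty, (F2) provides a map $h\colon G'\to X$. (In the pointed case, take $h=0$.) Since $[G,X]$ is a singleton, there are a path object $(\pi_0,\pi_1)\colon Z\to X\times X$ and a map $H\colon G\to Z$ with $\pi_0H=hi'$ and $\pi_1H=g$.

As $\pi_0$ is a trivial fibration, the square $\pi_0H=hi'$ has a lift $H'\colon G'\to Z$, with $H'i'=H$. Then $\pi_1H'$ extends $g$. ∎

## 5. Two remarks

**The stable case.** For triangulated categories, Krause [K] uses the following condition in place of (C2): if maps $W_k\to X_k$ are surjective on $[G,-]$ for all generators $G$, then so is $\coprod W_k\to\coprod X_k$. The small complexes satisfy it. Indeed, the proof of (a) factors any $G\to\coprod X_k$ through a coproduct of maps $E_k(r)\to X_k$ from small complexes, and each of these lifts to $W_k$. So for stable $\mathcal K$ we obtain well generation in the usual triangulated sense.

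**The strongly combinatorial case.** If $\mathcal K$ is strongly $\lambda$-combinatorial, every $\lambda$-presentable object has a $\lambda$-presentable cofibrant replacement. By (a), all objects of $\mathcal K_\lambda$ are then $\lambda$-compact in $\operatorname{Ho}\mathcal K$, and by (b) they weakly generate. We therefore recover [R, Theorem 4.9] with the same cardinal and the same generators.

For fixed $\lambda$, our hypothesis is strictly weaker. The projective model structure on chain complexes over $\mathbb Q[x]/(x^2)$ is $\aleph_0$-combinatorial. It is not strongly $\aleph_0$-combinatorial, because the module $\mathbb Q$ has infinite projective dimension and so has no finitely presentable cofibrant replacement.
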